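\documentclass{article}
\usepackage{natbib}
\usepackage{amsthm,amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\C}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\tM}{\widetilde{\mathcal M}}
\newcommand{\tD}{\widetilde\Delta}
\newcommand{\ind}[1]{\mathbf 1_{#1}}

\theoremstyle{plain}
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{A Short Proof of Consistency for Regression\\ on Data-Dependent Coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Margot, Baudry, Guilloux and Wintenberger proved that the least squares estimator generated by a \emph{suitable} collection of overlapping, data-dependent rules is consistent, even if the rules do not shrink. We give a short and elementary proof. The estimator fits the sample at least as well as an average of the activated rules, so Jensen's inequality bounds its training error asymptotically by the noise variance. A resampling identity then carries this bound over to the risk.

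Significant and insignificant rules are treated by the same inequality. No population approximation error, decomposition of the variance or covering number is needed. One assumption of the original theorem is removed and another becomes one-sided.
\end{abstract}

\noindent\textbf{\textit{Keywords:}} Consistency, Nonparametric regression, Data-dependent covering, Training error, Symmetrization.

\section{Introduction}

Let $(X,Y)$ be a random pair in $\R^d\times\R$ whose law $\Q$ is unknown, and write
\[
Y=g^*(X)+Z,
\]
with $g^*$ measurable and $Z$ centered, of variance $\sigma^2$. Two assumptions are in force throughout:
\begin{itemize}
\item[(H1)] the noise $Z$ and the covariate $X$ are independent;
\item[(H2)] for some $L>0$, the law $\Q$ is carried by $\cS=\R^d\times[-L,L]$.
\end{itemize}
Then $g^*(X)=\E[Y\mid X]$, and we may take $|g^*|\le L$ everywhere.

We observe a sample $D_n=((X_j,Y_j))_{1\le j\le n}$ of independent pairs with law $\Q$, and $\Q_n$ is its empirical measure. We put $\Q_n[f]=\frac1n\sum_j f(X_j,Y_j)$ and $\|f\|_n^2=\Q_n[f^2]$. For $r\subseteq\R^d$, we abbreviate $\Q(r\times\R)$ to $\Q(r)$, and likewise for $\Q_n$. The risk and the training error of a function $g$ are
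\[
\cL(g)=\int (y-g(x))^2\,d\Q(x,y),\qquad \cL_n(g)=\|Y-g\|_n^2 .
\]
An estimator $g_n$ is \emph{weakly consistent} when its excess risk
\[
\ell(g^*,g_n)=\cL(g_n)-\sigma^2=\int (g_n-g^*)^2\,d\Q
\]
tends to zero in probability. Our purpose is to give a simple proof of the theorem of \citet{Margot21}, which establishes this property for estimators built from overlapping rules.

\subsection{Rules, quasi-coverings and their estimator}

A \emph{rule} is a Borel subset of $\R^d$, and it is \emph{activated} at the points it contains.

\begin{definition}
Let $\C$ be a finite collection of rules with union $c$. Two points of $c$ lie in the same \emph{cell} if they activate the same rules. The cells form a partition $\cP(\C)$ of $c$. We write $M(\C)$ and $m(\C)$ for the largest and the smallest number of rules activated at a point of $c$, and we set
\[
\rho(\C)=M(\C)/m(\C),\qquad \rho(\emptyset)=0 .
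\]
\end{definition}

For a set $A$ with $\Q_n(A)>0$, the empirical mean and variance of $Y$ on $A$ are
\[
\mu_A=\frac{\Q_n[Y\ind A]}{\Q_n(A)},\qquad v_A=\frac{\Q_n[(Y-\mu_A)^2\ind A]}{\Q_n(A)} .
\]
An algorithm selects from the sample a finite collection of rules $\C_n=\C_n(D_n)$. Their union $c_n$ need not be the whole space, hence the name \emph{quasi-covering}. The associated estimator is
\begin{equation}\label{eq:gn}
g_n=\sum_{A\in\cP(\C_n):\ \Q_n(A)>0}\mu_A\ind A .
\end{equation}
It is bounded by $L$. Since the mean is the best constant in least squares, $g_n$ minimizes $\cL_n$ among the functions that are constant on each cell and vanish outside $c_n$.

\subsection{Earlier work and the present approach}

The classical consistency theorems for data-dependent partitions ask that the cells shrink \citep{Lugosi96,Nobel96,Gyorfi02}. \citet{Margot21} replace this requirement by conditions on the empirical variances of the rules. Theirs is the only proof of the result that we know of, and we refer to it with the numbering of the arXiv version.

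That proof splits the excess risk into an approximation error and an estimation error. For the first, it establishes uniform rates for empirical conditional means and variances, following \citet{Grunewalder18}, and builds an auxiliary partition. The significant rules are then handled by playing a within-group variance against a between-group variance, and the insignificant rules by a separate computation. For the second, it adapts the covering and packing number bounds of \citet[Chapters 9 and 13]{Gyorfi02}.

Two observations shorten the argument.
\begin{itemize}
\item Because $Y$ is bounded, a significant rule has a small excess variance, just as an insignificant rule does. The between-group variance is therefore not needed.
\item The conditions on the rules are empirical, and they can be used on the sample itself. We compare $g_n$ there with an average of the activated rules. No rule and no cell has to be compared with a population counterpart, and only a one-sided bound on $\E[\cL(g_n)-\cL_n(g_n)]$ remains to be proved.
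\end{itemize}

The tools are not new. The double counting that produces $\rho(\C)$ is the one \citet{Margot21} apply to insignificant rules, and the origin of the rate $n^{\alpha-1/2}$ is the same as in their Proposition~3.2. Bounding the training error first is the strategy of \citet{Klusowski24} for decision trees. The resampling step is the ghost sample argument in the form used by \citet{Steinke20} and \citet{Sachs23}. We combine it with a choice of signs on each cell, as in \citet{Lugosi96}, and with the finite maximal inequality of \citet{Massart00}, whose proof is recalled.

Section~\ref{sec:main} states the assumptions and Theorem~\ref{th:main}, and Section~\ref{sec:proof} proves it. One textbook property of Donsker classes is quoted there. The appendix shows how to do without it.

\section{Consistency for suitable quasi-coverings}\label{sec:main}

The definitions of this section, and the labels of the assumptions, are those of \citet{Margot21}.

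\subsection{Suitable sequences of rules}

Let $\sigma_n^2$ be an estimator of $\sigma^2$, and write $x_+=\max(x,0)$.

\begin{definition}\label{def:suitable}
For $\alpha\in[0,1/2)$, the sequence $(\C_n)$ is \emph{$\alpha$-suitable} if the following four conditions hold.
\begin{itemize}
\item[(H3)] \emph{Set coverage.} Every $r\in\C_n$ has $\Q_n(r)>n^{-\alpha}$.
\item[(H4)] \emph{Collection coverage.} $\Q_n(c_n^c)=o_\PP(1)$.
\item[(H5)] \emph{Significance.} There are $\beta_n=o_\PP(1)$ and $\varepsilon_n=o_\PP(1)$ such that $\C_n$ is the union of its \emph{significant} and \emph{insignificant} rules,
\begin{align*}
\C_n^s&=\Big\{r\in\C_n:\ \sqrt{(v_r-\sigma_n^2)_+}\le\beta_n\,\big|\mu_r-\Q_n[Y]\big|\Big\},\\
\C_n^i&=\Big\{r\in\C_n\setminus\C_n^s:\ \sqrt{(v_r-\sigma_n^2)_+}\le\varepsilon_n\Big\}.
\end{align*}
\item[(H6)] \emph{Redundancy.}
\[
\rho(\C_n^s)=o_\PP\big(\beta_n^{-2}\wedge n^{1/2-\alpha}\big),\qquad
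\rho(\C_n^i)=o_\PP\big(\varepsilon_n^{-2}\wedge n^{1/2-\alpha}\big).
\]
\end{itemize}
\end{definition}

\subsection{Consistency of the estimator}

\subsubsection{Partitioning numbers}

\begin{definition}
Let $\Pi$ be a family of finite collections of disjoint subsets of $\R^d$. We set $\tM(\Pi)=\sup_{\cP\in\Pi}\#\cP$. The \emph{trace} of $\cP\in\Pi$ on points $x_1,\dots,x_n$ is the collection of the nonempty sets $A\cap\{x_1,\dots,x_n\}$, $A\in\cP$. The \emph{partitioning number} $\tD_n(\Pi)$ is the largest number of distinct traces that $\Pi$ leaves on $n$ points.

The family $\Pi$ \emph{refines} a family $\Pi'$ if, for every $\cP'\in\Pi'$, there is $\cP\in\Pi$ such that each member of $\cP'$ is a union of members of $\cP$.
\end{definition}

\subsubsection{Main result}

\begin{theorem}\label{th:main}
Under (H1) and (H2), let $\alpha\in[0,1/2)$ and let $(\C_n)$ be $\alpha$-suitable. Suppose that:
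\begin{itemize}
\item[(H8)] some family $\Pi_n$ refining $\{\cP(\C_n(d_n)):d_n\in\cS^n\}$ satisfies
\[
\tM(\Pi_n)=o(n)\qquad\text{and}\qquad\log\tD_n(\Pi_n)=o(n);
\]
\item[(H9)] there is a $\Q$-Donsker class of sets $\mathcal B$ containing $r\times\R$ for all $n$, all $d_n\in\cS^n$ and all $r\in\C_n(d_n)$.
\end{itemize}
Suppose also that $(\sigma_n^2-\sigma^2)_+=O_\PP(n^{\alpha-1/2})$. Then the estimator \eqref{eq:gn} satisfies $\E[\ell(g^*,g_n)]\to0$. In particular, $\ell(g^*,g_n)=o_\PP(1)$.
\end{theorem}

\begin{remark}
This contains Theorem~2.1 of \citet{Margot21}, which requires in addition the two-sided bound $|\sigma_n^2-\sigma^2|=O_\PP(n^{\alpha-1/2})$ and
\begin{itemize}
\item[(H7)] $\Q(c_n^c)=O_\PP(n^{\alpha-1/2})$.
\end{itemize}
Condition (H7) does not follow from the others. Take $X$ uniform on $[0,1]$, $g^*=1$, $Z$ a fair sign, $\sigma_n^2=1$, $\alpha=1/4$ and $\beta_n=\varepsilon_n=1/n$. Let $\C_n$ consist of the single rule $r=[0,1-1/\log(n+2)]$ when it meets (H3), and be empty otherwise. Since $v_r\le1$, this rule is significant. All assumptions of Theorem~\ref{th:main} hold, but $\Q(c_n^c)\ge1/\log(n+2)$.
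\end{remark}

\section{Proof of Theorem~\ref{th:main}}\label{sec:proof}

As for any estimator, $g_n(x)$ is understood to be a measurable function of $(x,D_n)$. The symbols $o_\PP$ and $O_\PP$ refer to outer probability when they are applied to quantities not known to be measurable.

A class $\mathcal F$ of functions is $\Q$-Donsker if $\sqrt n(\Q_n-\Q)$ converges in distribution to a tight limit in $\ell^\infty(\mathcal F)$. In that case
\begin{equation}\label{eq:donsker}
\sup_{f\in\mathcal F}\Big|\Q_n[f]-\int f\,d\Q\Big|=O_\PP(n^{-1/2}).
\end{equation}
A class of sets is identified with the class of its indicators.

\subsection{Empirical averages of the noise}

Let $\cR=\{r:\ r\times\R\in\mathcal B\}$. By (H9), it contains every rule that can be selected.

\begin{proposition}\label{prop:noise}
If $u:\cS\to\R$ is bounded and measurable, and $\E[u(X,Y)\mid X]=0$, then
\[
\sup_{r\in\cR}\big|\Q_n[u\ind r]\big|=O_\PP(n^{-1/2}).
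\]
\end{proposition}

\begin{proof}
A uniformly bounded Donsker class remains Donsker after multiplication by a fixed bounded measurable function \citep[Example~2.10.10]{VW96}. So \eqref{eq:donsker} holds for $\{u\ind B:B\in\mathcal B\}$, and $\int u\ind r\,d\Q=0$ for every $r\in\cR$.
\end{proof}

The same property is implicit in Corollary~3.1 of \citet{Margot21}. A direct proof of Proposition~\ref{prop:noise}, which avoids it, is given in the appendix.

\subsection{Training-generalization decomposition}

We have
\[
\E[\ell(g^*,g_n)]=\E[\cL_n(g_n)-\sigma^2]+\E[\cL(g_n)-\cL_n(g_n)].
\]
With $N_n=4^{\tM(\Pi_n)}\,\tD_n(\Pi_n)$, we shall prove
\begin{gather}
(\cL_n(g_n)-\sigma^2)_+=o_\PP(1),\label{eq:train}\\
\E[\cL(g_n)-\cL_n(g_n)]\le6L^2\sqrt{\frac{2\log N_n}{n}} .\label{eq:gen}
\end{gather}
The left side of \eqref{eq:train} is bounded by $4L^2$, so its expectation tends to zero. The right side of \eqref{eq:gen} tends to zero by (H8). As $\ell(g^*,g_n)\ge0$, these two statements give the theorem.

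\subsection{Training error}

\paragraph{One rule.}
Let $W=Y^2-g^*(X)^2-\sigma^2$. Both $W$ and $Z$ are bounded, and by (H1) both are centered given $X$. Proposition~\ref{prop:noise} and the assumption on $\sigma_n^2$ give
\[
\delta_n:=(\sigma_n^2-\sigma^2)_++n^\alpha\sup_{r\in\cR}\Big(\big|\Q_n[W\ind r]\big|+2L\big|\Q_n[Z\ind r]\big|\Big)=O_\PP(n^{\alpha-1/2}).
\]
For $r\in\C_n$, expanding the squares shows that
\[
(g^*(X)-\mu_r)^2=(Y-\mu_r)^2-\sigma^2-W+2\mu_rZ .
\]
Multiply by $\ind r$ and average over the sample. Since $|\mu_r|\le L$, and $n^\alpha\Q_n(r)>1$ by (H3), we obtain
\begin{equation}\label{eq:rule}
\Q_n\big[(g^*-\mu_r)^2\ind r\big]\le(v_r-\sigma_n^2+\delta_n)\,\Q_n(r).
\end{equation}
Moreover $|\mu_r-\Q_n[Y]|\le2L$. Hence, by (H5), $v_r-\sigma_n^2$ is at most $4L^2\beta_n^2$ for a significant rule and at most $\varepsilon_n^2$ for an insignificant one.

\paragraph{Averaging the rules.}
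Define $h_n(x)$ as the average of the $\mu_r$ over the significant rules activated at $x$. If there is none, average over the insignificant rules activated at $x$. If $x\notin c_n$, put $h_n(x)=0$.

An average over rules of $\C_n^t$, $t\in\{s,i\}$, has at least $m(\C_n^t)$ terms. So Jensen's inequality gives, at every point,
\[
(g^*-h_n)^2\le L^2\ind{c_n^c}+\sum_{t\in\{s,i\}}\frac1{m(\C_n^t)}\sum_{r\in\C_n^t}(g^*-\mu_r)^2\ind r ,
\]
where an empty collection contributes zero. Average over the sample, then use \eqref{eq:rule} and $\sum_{r\in\C_n^t}\Q_n(r)\le M(\C_n^t)$:
\[
\|g^*-h_n\|_n^2\le L^2\Q_n(c_n^c)+\rho(\C_n^s)\,(4L^2\beta_n^2+\delta_n)+\rho(\C_n^i)\,(\varepsilon_n^2+\delta_n).
\]
The right side is $o_\PP(1)$ by (H4) and (H6).

The function $h_n$ is constant on each cell and vanishes outside $c_n$, so it fits the sample no better than $g_n$. By the triangle inequality and the law of large numbers,
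\[
\sqrt{\cL_n(g_n)}\le\|Y-h_n\|_n\le\|Z\|_n+\|g^*-h_n\|_n=\sigma+o_\PP(1).
\]
This is \eqref{eq:train}.

\subsection{Generalization error}

\paragraph{Resampling.}
Let $e_1,\dots,e_n$ be fair signs and let $D_n'$ be a copy of $D_n$, with $D_n,D_n',e_1,\dots,e_n$ independent. Replace the $j$th observation of $D_n$ by that of $D_n'$ whenever $e_j=1$, and let $\tilde g$ be the estimator \eqref{eq:gn} computed from the new sample.

Given the signs, the new sample has the law of $D_n$. The pair $(X_j,Y_j)$ is independent of it if $e_j=1$, and is its $j$th entry if $e_j=-1$. Therefore
\[
2\,\E\big[e_j(Y_j-\tilde g(X_j))^2\big]=\E[\cL(g_n)]-\E\big[(Y_j-g_n(X_j))^2\big].
\]
Averaging over $j$ and using $\E[e_jY_j^2]=0$, we get
\begin{equation}\label{eq:swap}
\E[\cL(g_n)-\cL_n(g_n)]=\frac2n\,\E[S],\qquad S=\sum_{j=1}^ne_j\big(\tilde g(X_j)^2-2Y_j\,\tilde g(X_j)\big).
\end{equation}

\paragraph{Counting.}
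Fix $D_n$. Given $\cP\in\Pi_n$ and two signs $a_A,b_A$ for each $A\in\cP$, define $w\in\R^n$ by
\[
w_j=a_AL^2+2b_ALY_j\quad\text{if }X_j\in A\in\cP,
\]
and $w_j=0$ if $X_j$ lies in no member of $\cP$. Let $V$ be the set of all these vectors. It depends on neither the $e_j$ nor $D_n'$. A vector $w$ is determined by the trace of $\cP$ on $X_1,\dots,X_n$ and two signs for each member of that trace. Hence $\#V\le N_n$. Also $|w_j|\le3L^2$.

By the refinement property, there is $\cP\in\Pi_n$ such that $\tilde g$ is constant on each $A\in\cP$ and vanishes outside their union. As $|\tilde g|\le L$,
\[
S\le\sum_{A\in\cP}\Big(L^2\Big|\sum_{j:X_j\in A}e_j\Big|+2L\Big|\sum_{j:X_j\in A}e_jY_j\Big|\Big)\le\max_{w\in V}\sum_{j=1}^ne_jw_j .
\]
For $\lambda>0$, Jensen's inequality and $\cosh x\le\exp(x^2/2)$ now give
\[
\exp\big(\lambda\,\E[S\mid D_n]\big)\le\sum_{w\in V}\prod_{j=1}^n\cosh(\lambda w_j)\le N_n\exp\big(9nL^4\lambda^2/2\big).
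\]
Taking logarithms and optimizing over $\lambda$ yields $\E[S\mid D_n]\le3L^2\sqrt{2n\log N_n}$. Together with \eqref{eq:swap}, this proves \eqref{eq:gen}, and with it Theorem~\ref{th:main}. \qed

\section{Conclusion and perspectives}

The proof gives each assumption a single role. Suitability and the Donsker condition ensure that the estimator fits the sample down to the noise level, and the partitioning condition ensures that this fit carries over to new data. The distinction between significant and insignificant rules matters for interpretation, but for consistency it only supplies two bounds on $v_r-\sigma_n^2$. Independence of the noise is used only through $\E[Z\mid X]=0$ and $\E[Z^2\mid X]=\sigma^2$.

Two questions raised by \citet{Margot21} are not addressed here: unbounded responses, and the construction of a good rule-based estimator $\sigma_n^2$. For the latter, Theorem~\ref{th:main} needs a rate only for overestimation. Underestimating $\sigma^2$ does, however, make (H5) harder to meet.

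\section*{Appendix}

\subsection*{Direct proof of Proposition~\ref{prop:noise}}

The argument below is an alternative to the citation in Section~\ref{sec:proof}. It is a variant, with biased coins, of the classical symmetrization in probability \citep[Section~2.3]{VW96}. It uses (H9) only through
\begin{equation}\label{eq:sets}
\sup_{r\in\cR}|\Q_n(r)-\Q(r)|=O_\PP(n^{-1/2}).\tag{A.1}
\end{equation}

\begin{proof}
We may assume $|u|\le1$. Given $D_n$, and independently for each $j$, keep $X_j$ with probability $(1+u(X_j,Y_j))/2$ and otherwise replace it by a fresh copy of $X$. Given $X_j$ alone, the probability of keeping it is $1/2$. So the resulting points $\tilde X_1,\dots,\tilde X_n$ are independent with the law of $X$. Let $\tilde\Q_n$ be their empirical measure, and let $b_n(r)=\E[\tilde\Q_n(r)\mid D_n]-\Q(r)$. Then
\begin{align*}
2b_n(r)&=\Q_n\big[(1+u)(\ind r-\Q(r))\big]\\
&=\Q_n[u\ind r]+\big(\Q_n(r)-\Q(r)\big)-\Q(r)\,\Q_n[u].
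\end{align*}
By \eqref{eq:sets} and $\Q_n[u]=O_\PP(n^{-1/2})$, it suffices to show that $\sup_{r\in\cR}|b_n(r)|=O_\PP(n^{-1/2})$.

Let $\eta>0$. By \eqref{eq:sets}, there are a constant $K$ and, for large $n$, a measurable set $F_n\subseteq(\R^d)^n$ of probability at most $\eta$, such that the supremum in \eqref{eq:sets} is at most $Kn^{-1/2}$ whenever $(X_1,\dots,X_n)\notin F_n$. By Markov's inequality, with probability at least $1-2\eta$ the sample satisfies
\[
\PP\big((\tilde X_1,\dots,\tilde X_n)\in F_n\mid D_n\big)<1/2 .
\]
Fix such a sample and any $r\in\cR$. The conditional variance of $\tilde\Q_n(r)$ is at most $1/(4n)$. By Chebyshev's inequality, $\tilde\Q_n(r)$ is within $n^{-1/2}$ of its conditional mean with conditional probability at least $3/4$. Some realization of $(\tilde X_1,\dots,\tilde X_n)$ therefore has this property and lies outside $F_n$. It follows that $|b_n(r)|\le(K+1)n^{-1/2}$, whatever $r\in\cR$.
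\end{proof}

\end{document}
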